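\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cC}{\mathcal C}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\begin{document}
\title{On grafting of flag structures\\ with Anosov holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barbot asked in 2001 whether a flag structure on a Seifert manifold with
hyperbolic holonomy must be a finite covering of the canonical one.
We show that the answer is no. For every non-Hitchin Anosov surface group
in $\SL(3,\R)$, a grafting operation produces infinitely many flag
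structures on the same manifold with the same holonomy.
We also prove an analogue of Goldman's decomposition theorem for closed
flag manifolds with holonomy in such a group.
\end{abstract}

\section{Introduction}
This paper concerns the extent to which a flag structure on a closed
$3$-manifold is determined by its holonomy. We treat the case where the
holonomy group lies in an Anosov surface group which is not Hitchin.

Let $X$ be the space of pairs $(p,\ell)$, where $\ell$ is a line in
$\RP^2$ and $p\in\ell$. A \emph{flag structure} is a
$(\SL(3,\R),X)$-structure. Throughout the paper, $S$ is a closed orientable
surface of genus at least two, and $\Gamma\subset\SL(3,\R)$ is the image of
an Anosov representation of $\pi_1(S)$ outside the Hitchin component.
The group $\Gamma$ preserves a limit curve $\Lambda\subset X$.
Barbot \cite{Ba2} showed that it also preserves an open solid torus
$\Omega\subset X-\Lambda$, and that $M_\Gamma=\Omega/\Gamma$ is a circle
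bundle over $S$. The basic example is a torsion-free cocompact lattice in
$\SL(2,\R)\subset\SL(3,\R)$, for which $M_\Gamma=\Gamma\backslash\SL(2,\R)$.

In the earlier paper \cite{Ba1}, Barbot studied the \emph{hyperbolic}
representations. These fix a point $o\in\RP^2$, and they are Anosov and
non-Hitchin by \cite{Ba2}. He proved that a flag structure on a Seifert
manifold with hyperbolic holonomy is a finite covering of $M_\Gamma$,
provided that its developing image contains no flag whose line passes
through $o$. In \cite[\S 6]{Ba1} he asked whether every flag structure on
a Seifert manifold with hyperbolic holonomy is such a covering.

For projective structures on surfaces, questions of this kind are answered
by grafting. See Goldman \cite{Go} for the complex case, and
\cite{SuT,CG,Fu} for the real case. The projectivized tangent bundle of a
grafted real projective surface is an exotic flag manifold, but its
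holonomy is Hitchin. Falbel and Mion-Mouton \cite{FM} constructed
non-Kleinian flag manifolds by a surgery along surfaces of genus two, which
changes the underlying manifold. To our knowledge Barbot's question has
remained open, even for the basic example.

Our first result (Theorem \ref{graft}) answers it negatively.
A \emph{weighted multicurve} is an isotopy class of disjoint, essential,
pairwise non-parallel simple closed curves on $S$ with positive integer
weights.

\begin{theorem}\label{A}
For every non-empty weighted multicurve $\lambda$ there is a flag
structure $M_\lambda$ on the manifold $M_\Gamma$ which has the same
holonomy as $M_\Gamma$ and whose developing map is onto $X$.
In particular $M_\lambda$ is not a covering of the flag manifold
$M_\Gamma$. Distinct $\lambda$ give distinct marked structures, and
infinitely many of the $M_\lambda$ are pairwise non-isomorphic.
\end{theorem}

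The structure $M_\lambda$ is obtained by cutting $M_\Gamma$ along the tori
over $\lambda$ and inserting copies of $T^2\times[0,1]$ with cyclic
holonomy. The second result (Theorems \ref{decomp} and \ref{bundle}) shows
that every structure has this general shape. Fix a hyperbolic metric on
$S$. For a finitely generated non-cyclic subgroup $\Delta\subset\Gamma$,
the quotient $\Omega/\Delta$ is a circle bundle over $\mathbb H^2/\Delta$.
A \emph{standard piece} is the part over the convex core of
$\mathbb H^2/\Delta$ of a finite fibrewise covering of $\Omega/\Delta$.

\begin{theorem}\label{B}
Let $M$ be a closed flag manifold whose holonomy group is a non-cyclic
subgroup of $\Gamma$. Then finitely many disjoint tori cut $M$ into
standard pieces and pieces with infinite cyclic holonomy.

Suppose moreover that $M$ is a circle bundle over $S$ and that the
holonomy is induced by the projection. Then there is a multicurve $\nu$
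such that the standard pieces lie over the components of $S-\nu$, and the
other pieces are copies of $T^2\times[0,1]$, one along each curve of $\nu$.
\end{theorem}

We also obtain a necessary and sufficient condition for a positive answer
to Barbot's question (Theorem \ref{avoid}). It extends his theorem to all
non-Hitchin Anosov groups and all closed $3$-manifolds, under a weaker
hypothesis on the developing image.

\begin{theorem}\label{C}
Let $M$ be a closed flag manifold whose holonomy group is a non-cyclic
subgroup of $\Gamma$. Then $M$ is a finite covering of $M_\Gamma$ if and
only if its developing image is disjoint from $\Lambda$.
\end{theorem}

We study a structure by pulling back $\Lambda$ and $\Omega$ through its
developing map. This method is due to Goldman \cite{Go}, and Ito \cite{It}
used it to tell apart graftings of boundary $b$-groups. For complex
projective structures, each component of the pull-back of the domain of
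discontinuity covers the quotient of that domain. Here this is false,
because elements of $\Gamma$ can stretch a small ball in $\Omega$ along a
circle. The main step (Theorem \ref{cover}) shows that it can fail only
for components with cyclic holonomy.

\begin{remark}
We do not classify the pieces with cyclic holonomy. In particular, we do
not claim that they all come from the construction of \S 3, or that the
standard pieces all have the same fibre degree.
\end{remark}

\section{Preliminaries}
\subsection{Flag manifolds}
Let $X^+$ be the space of pairs $(v,\varphi)$ of a non-zero vector and a
non-zero covector of $\R^3$, each up to a positive factor, with
$\varphi(v)=0$. It is a fourfold covering of $X$. The orbit maps
$\mathrm{GL}^+(3,\R)\to X^+$ are homotopy equivalences, so $\pi_1(X)$ is
finite.

An \emph{$\alpha$-circle} in $X$ is obtained by fixing $p$, and a
\emph{$\beta$-circle} by fixing $\ell$. These circles define two
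foliations on every flag manifold, whose tangent lines span a contact
structure. Projective duality exchanges $\alpha$ and $\beta$ and preserves
the class of groups that we consider. We therefore prove statements for
$\alpha$ only and use their duals freely.

The \emph{holonomy} of a connected subset of a flag manifold is the image
of its fundamental group under the holonomy representation. The trivial
group counts as cyclic.

\begin{lemma}\label{lift}
Let $f:N\to N'$ be a local isomorphism of connected flag manifolds.
Suppose that every compact arc in an $\alpha$-leaf or a $\beta$-leaf of
$N'$ lifts from every point over either endpoint. Then $f$ is a covering.
\end{lemma}
\begin{proof}
Passing to universal covers, we may choose complete nowhere zero vector
fields $V_1,V_2$ on $N'$ tangent to the two foliations. Fix $z\in N'$, and
let $V_3$ be the image of $V_2$ under the time $\tau$ map of $V_1$.
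By the contact condition, the three fields are independent at $z$ for
small $\tau\ne0$. Their lifts to $N$ are complete. The composition of the
three flows, applied to $z$, maps a small cube diffeomorphically onto a
neighborhood of $z$. The same composition of the lifted flows shows that
this neighborhood is evenly covered.
\end{proof}

\subsection{Anosov surface groups}
We use the following known facts. For (A1) and (A2) see
\cite{La,GW,KLP}, and for (A3) see \cite{Ba2}.

\begin{description}
\item[(A1)] There is a continuous equivariant map $x\mapsto(p_x,\ell_x)$
from $\partial\Gamma$ to $X$ such that $p_x\notin\ell_y$ for $x\ne y$.
Every $\gamma\in\Gamma-\{1\}$ has an eigenbasis $e_1,e_2,e_3$ with real
eigenvalues $|\mu_1|>|\mu_2|>|\mu_3|$. Its attracting and repelling points
$\gamma^+,\gamma^-\in\partial\Gamma$ are sent to the flags
$(e_1,e_1e_2)$ and $(e_3,e_2e_3)$.

\item[(A2)] Every sequence of distinct elements of $\Gamma$ has a
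subsequence $\gamma_n$ with the following property, for some
$x,y\in\partial\Gamma$. We have $\gamma_np\to p_y$ locally uniformly for
$p\notin\ell_x$, and $\gamma_n\ell\to\ell_y$ locally uniformly for
$\ell\not\ni p_x$.
\end{description}

Let $\Lambda$ be the image of the map in (A1), and set
\[
L=\{p_x\},\quad L^*=\{\ell_x\},\quad
K_\alpha=\{(p,\ell):p\in L\},\quad K_\beta=\{(p,\ell):\ell\in L^*\}.
\]
Set $K=K_\alpha\cup K_\beta$ and $\Omega=X-K$. By (A1) we have
$K_\alpha\cap K_\beta=\Lambda$, and $K$ is the disjoint union of the sets
$B_x=\{(p,\ell):p=p_x\text{ or }\ell=\ell_x\}$.

\begin{description}
\item[(A3)] Since $\Gamma$ is not Hitchin, the Jordan curves $L$ and $L^*$
are not null-homotopic. The set $\Omega$ is an open solid torus on which
$\Gamma$ acts freely, properly and cocompactly. The quotient $M_\Gamma$ is
a circle bundle over $S$, whose projection induces the holonomy.
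\end{description}

The preimage of $L$ in the sphere $S^2$ is thus a Jordan curve, bounding
two discs which the antipodal map exchanges. The great circle over $\ell_x$
meets this curve in two antipodal points, so its two open halves lie in
different discs. In other words, $\ell_x$ crosses $L$ at $p_x$.

An element $\gamma\in\Gamma$ preserves the orientations of $S^2$ and of
$\partial\Gamma$, so it preserves each disc. The point $e_2$ lies in one
of the discs. Hence
\[
\mu_2>0\quad\text{and}\quad\mu_1\mu_3>0 .
\]

\subsection{An essential loop}
Let $x(t),y(t)$ be $1$-periodic paths which go once around
$\partial\Gamma$ in each period, with $x(t)\ne y(t)$. Choose unit vectors
$f_1(t),f_2(t),f_3(t)$, depending continuously on $t$, which span
$p_{x(t)}$, $\ell_{x(t)}\cap\ell_{y(t)}$ and $p_{y(t)}$. By (A1) they form
a basis, which we may take to be positive. Since $L$ is not
null-homotopic, $f_1$ and $f_3$ change sign after one period. Hence $f_2$
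does not. For $\tau\in\R$ define a loop in $X$ by
\[
\eta_\tau(t)=\bigl(\langle f_1+\tau f_2\rangle,\
\langle f_1+\tau f_2,\,f_3\rangle\bigr),\qquad t\in\R/2\Z .
\]

\begin{lemma}\label{loop}
The loop $\eta_0$ lies in $K_\alpha-\Lambda$. For $\tau\ne0$ the loop
$\eta_\tau$ lies in $\Omega$ and is not null-homotopic in $X$. For small
$\tau>0$, the points $\eta_{\pm\tau}(0)$ lie on opposite sides of
$K_\alpha$ near $\eta_0(0)$.
\end{lemma}
\begin{proof}
The line of $\eta_\tau$ contains $p_y$ but not $f_2$, so it is not in
$L^*$. The point of $\eta_\tau$ lies on $\ell_x$, so it is in $L$ only for
$\tau=0$. The last assertion holds because $\ell_x$ crosses $L$.

The matrix $(f_1,f_2,f_3)$ is multiplied on the right by
$\mathrm{diag}(-1,1,-1)$ after one period. The lifts of this rotation to
$\mathrm{Spin}(3)$ have order four. Hence the matrix traces a non-trivial
loop in $\mathrm{GL}^+(3,\R)$ over two periods. Its image under an orbit
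map is non-trivial in $X^+$, and projects to $\eta_\tau$.
\end{proof}

\section{Grafting}
The aim of this section is to prove Theorem \ref{A}. We attach to each
$\gamma\in\Gamma-\{1\}$ a flag structure on the $3$-torus which contains
$\Omega/\langle\gamma\rangle$. It is the quotient of a domain in $X^+$
bounded by oriented Schubert cells. Domains of this type were studied by
Stecker and Treib \cite{ST}. We verify directly what we need.

\subsection{Flag structures on the $3$-torus}
Fix $\gamma\ne1$ and use the coordinates given by its eigenbasis. Let
$W\subset X^+$ be the open set of pairs which can be normalized as
\[
v=(u,\cos a,\sin a),\qquad\varphi=(\sin b,\cos b,w),\qquad
a,b\in(-\pi,\pi),\quad u,w\in\R .
\]
It is $\gamma$-invariant because $\mu_2>0$. The condition $\varphi(v)=0$
reads
\[
u\sin b+w\sin a=-\cos a\cos b .
\]
This equation has no solution for $(a,b)=(0,0)$. For other values of
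$(a,b)$, a solution is uniquely specified by $r=u\sin a-w\sin b$. Thus
$(a,b,r)$ identifies $W$ with $A\times\R$, where
$A=(-\pi,\pi)^2-\{(0,0)\}$. In particular $W$ is an open solid torus, with
core
\[
\cC=\{\max(|a|,|b|)=\pi/2,\ r=0\}.
\]
On $\cC$ we have $u=w=0$, and either $v=\pm e_3$ or $\varphi=\pm e_1^*$.
So $\cC$ lies over $B_{\gamma^-}$, and it is $\gamma$-invariant. We set
$W_0=W-\cC$, which is homeomorphic to $T^2\times\R$.

\begin{proposition}\label{torus}
The group $\langle\gamma\rangle$ acts freely, properly and cocompactly on
$W_0$. The flag manifold $H_\gamma=W_0/\langle\gamma\rangle$ is a
$3$-torus.
\end{proposition}
\begin{proof}
The map $\gamma^{-n}$ preserves the signs of $\cos a$ and $\cos b$. It
multiplies $|\tan a|$ by $|\mu_2/\mu_3|^n$ and $|\tan b|$ by
$|\mu_1/\mu_2|^n$. It multiplies $|u|$ by at most $|\mu_2/\mu_1|^n$ and
$|w|$ by at most $|\mu_3/\mu_2|^n$. On a compact subset of $W$, the number
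$\max(|a|,|b|)$ stays away from $0$ and $\pi$. Hence $\gamma^{-n}$ moves
every compact subset of $W$ into any given neighborhood of $\cC$ for all
large $n$. This shows that the action on $W_0$ is proper, and hence free.

Let $N\subset W$ be a compact neighborhood of $\cC$. For $z\in W_0$, the
set of $n$ with $\gamma^nz\in N$ is non-empty and bounded above. For the
largest such $n$, the point $\gamma^nz$ lies in the compact subset
$N-\gamma^{-1}(\mathrm{int}\,N)$ of $W_0$. So the action is cocompact.

The element $\gamma$ is a positive diagonal matrix, possibly multiplied by
$\mathrm{diag}(-1,1,-1)$. The positive diagonal group is connected and
preserves $W_0$. The second factor acts by $(a,b,r)\mapsto(-a,-b,r)$,
which is isotopic to the identity on $W_0$. Hence $\pi_1(H_\gamma)=\Z^3$.
Since $H_\gamma$ is covered by $\R^3$, it is irreducible, and it is a
$3$-torus by Waldhausen's theorem \cite{Wa}.
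\end{proof}

\subsection{The domain $\Omega$ and its walls}
\begin{lemma}\label{embed}
The inclusion $\Omega\subset X$ lifts to a $\gamma$-equivariant embedding
$\iota:\Omega\to W_0$. It is injective on fundamental groups, both as a map
to $W_0$ and as a map to $W$.
\end{lemma}
\begin{proof}
Let $P\subset S^2$ be the disc over $\RP^2-L$ which contains $e_2$. It
contains the half circle $\{v_3=0,\,v_2>0\}$, and so misses
$\{v_3=0,\,v_2\le0\}$. Dually, let $P^*$ be the disc over the complement of
$L^*$ which contains $e_2^*$. It misses
$\{\varphi_1=0,\,\varphi_2\le0\}$. A flag in $\Omega$ has a unique lift
with $v\in P$ and $\varphi\in P^*$. This lift lies in $W$, and it is not in
$\cC$ because $B_{\gamma^-}\subset K$. Equivariance holds because $\gamma$
preserves $P$ and $P^*$.

By Lemma \ref{loop}, the generator of $\pi_1(\Omega)=\Z$ is non-trivial in
$\pi_1(X)$. So it is non-trivial in the torsion-free groups $\pi_1(W_0)$
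and $\pi_1(W)$.
\end{proof}

The following notion is needed in \S 4. Let $x$ be a fixed point of an
element of $\Gamma-\{1\}$. An \emph{$\alpha$-wall} at $x$ is a component of
$\{(p,\ell)\in\Omega:p_x\in\ell\}$. This set is parameterized by
$p\in\RP^2-(\ell_x\cup L)$, which is a union of two open discs. So there
are two $\alpha$-walls at $x$, and each is a properly embedded plane.
Dually, a \emph{$\beta$-wall} is a component of
$\{(p,\ell)\in\Omega:p\in\ell_x\}$.

Every $\alpha$-circle meets $K_\beta$, since $L^*$ is not null-homotopic.
So an $\alpha$-leaf of $\Omega$ is a proper subarc of its circle. It meets
an $\alpha$-wall at most once, and it is either contained in a given
$\beta$-wall or disjoint from it.

Let $\wt\Omega$ be the universal cover of $\Omega$. Fix a generator
$\zeta$ of its deck group and a point $z_0\in\wt\Omega$.

\begin{lemma}\label{wall}
A lift $\Phi\subset\wt\Omega$ of a wall has two complementary components.
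One contains $\zeta^nz_0$ for all large $n$, and the other contains
$\zeta^{-n}z_0$ for all large $n$.
\end{lemma}
\begin{proof}
The first assertion holds because $\Phi$ is a properly embedded plane in a
simply connected manifold. Suppose that it covers an $\alpha$-wall at
$\gamma^+$. Under $\iota$, the two $\alpha$-walls at $\gamma^+$ form the
set $\{b=0\}$. By Lemma \ref{embed}, a loop representing $\zeta$ winds
non-trivially around the puncture of $A$. So it has non-zero intersection
number with each of the sets $\{b=0,\,a>0\}$ and $\{b=0,\,a<0\}$, and these
are the two walls. The periodic lift of the loop through $z_0$ meets $\Phi$
in a compact set, with the same intersection number. Its two ends
therefore lie on opposite sides of $\Phi$.
\end{proof}

\subsection{Grafting along a multicurve}
Let $c\subset S$ be an essential simple closed curve, represented by
$\gamma\in\Gamma$, and let $T\subset M_\Gamma$ be the torus over $c$.
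A neighborhood of $T$ lifts isomorphically to
$\Omega/\langle\gamma\rangle$, which $\iota$ embeds in $H_\gamma$.

The torus $T$ is incompressible in $H_\gamma$. Indeed, an element of
$\pi_1(T)$ with trivial holonomy lies in $\pi_1(\Omega)$, and
Lemma \ref{embed} applies. An incompressible torus in the $3$-torus is a
fibre of a product structure, so we may write $H_\gamma=T\times S^1$.
The holonomy of $T$ is already the whole group $\langle\gamma\rangle$.
After shearing the product structure along a loop in $T$, we may therefore
assume that the factor $S^1$ has trivial holonomy.

\begin{definition}[Grafting]
Cut $M_\Gamma$ and $H_\gamma$ along $T$, and glue them crosswise by the
identity of $T$. The resulting flag manifold is the \emph{grafting} of
$M_\Gamma$ along $T$. For a weighted multicurve $\lambda=\sum n_ic_i$, let
$M_\lambda$ be the result of grafting along $n_i$ disjoint parallel tori
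over each $c_i$. The choices made in this construction are arbitrary.
\end{definition}

Each inserted piece is $T\times[0,1]$, attached by the identity at both
ends, and crossing it contributes no holonomy. Hence $M_\lambda$ is
diffeomorphic to $M_\Gamma$ by a map which identifies the holonomy
representations.

\begin{theorem}\label{graft}
For $\lambda\ne\emptyset$, the developing map of $M_\lambda$ is onto $X$.
If there is an isomorphism $M_\lambda\to M_{\lambda'}$ which induces an
inner automorphism of $\Gamma$, then $\lambda=\lambda'$. If there is any
isomorphism, then $\lambda$ and $\lambda'$ have the same total weight.
\end{theorem}
\begin{proof}
A flag outside $B_{\gamma^+}$ has a lift in $W$, obtained by choosing the
signs of $v$ and $\varphi$ suitably. If the flag is also outside
$B_{\gamma^-}$, this lift is in $W_0$. So the developing image is a
$\Gamma$-invariant set containing $X-(B_{\gamma^+}\cup B_{\gamma^-})$.
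Since the sets $B_x$ are disjoint, it is all of $X$.

The curve $\Lambda$ is the closure of the set of attracting fixed flags of
the holonomy group. Hence its pull-back by the developing map is an
invariant of the structure. This pull-back lies in the inserted pieces.
For $x\ne\gamma^\pm$, all four lifts of $(p_x,\ell_x)$ lie in $W_0$, since
$v_3\ne0$ and $\varphi_1\ne0$ by (A1). For $x=\gamma^\pm$, none of them
does. So the preimage of $\Lambda$ in $W_0$ consists of eight arcs. They
project to closed curves in $H_\gamma$ with holonomies $\gamma^j$, where
the positive exponents $j$ add up to $8$.

It follows that each component of the pull-back of $\Lambda$ in
$M_\lambda$ projects to a power of some $c_i$, up to homotopy. The
exponents belonging to $c_i$ add up to $8n_i$. This proves the remaining
assertions.
\end{proof}

A covering of $M_\Gamma$ has developing image $\Omega$, so Theorem \ref{A}
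follows.

\section{Completeness}
From now on, $M$ is a closed connected flag manifold with developing map
$D:\wt M\to X$ and holonomy $h:\pi_1(M)\to\Gamma$. We denote by
$F_\alpha$, $F_\beta$, $F$ and $\Lambda_M$ the subsets of $M$ obtained by
pulling back $K_\alpha$, $K_\beta$, $K$ and $\Lambda$. For each component
$U$ of $M-F$, the developing map induces a local isomorphism
$U\to M_\Gamma$. In this section we determine when it is a covering.

The plan is as follows. An $\alpha$-arc can fail to lift to $U$ only by
spiraling onto a closed leaf in $F_\alpha$. When this happens, the
universal cover of $U$ has an entire wall as a boundary face. We fill in
the half-space behind each face and obtain a copy of $\wt\Omega$. By
Lemma \ref{wall}, there is room for at most two such half-spaces.

\subsection{Short leaves}
The Jordan curve $L$ is locally flat. Hence $F_\alpha$ is a locally flat
closed surface, foliated by $\alpha$-leaves. Each of its finitely many
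components $\Sigma$ is thus a torus or a Klein bottle. The holonomy of
$\Sigma$ is a virtually abelian subgroup of $\Gamma$, so it is cyclic.

\begin{lemma}\label{closed}
The closure of every leaf in $F_\alpha$ contains a closed leaf. Only
finitely many closed leaves in $F_\alpha$ have non-trivial holonomy.
\end{lemma}
\begin{proof}
If $\Sigma$ has trivial holonomy, its leaves are components of fibres of a
map to $L$, and they are closed. Suppose that its holonomy is generated by
$\gamma\ne1$. The leaves over $\gamma^\pm\in\partial\Gamma\cong L$ form a
closed, transversely discrete set. This set is a finite union of closed
leaves, and it contains all those with non-trivial holonomy. Every other
leaf is a component of a fibre of a map to
$(\partial\Gamma-\{\gamma^\pm\})/\langle\gamma\rangle$. So it is either
closed or accumulates on a leaf over $\gamma^\pm$.
\end{proof}

A closed leaf $V\subset F_\alpha$ is \emph{short} if $D$ does not map its
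lift $\wt V$ as a covering onto an $\alpha$-circle. In this case $\wt V$ is
a line, and its stabilizer is generated by an element $g$ with
$\gamma=h(g)\ne1$. So there are finitely many short leaves.

Replacing $g$ by $g^{-1}$ if necessary, we assume that $D(\wt V)$ lies in
the $\alpha$-circle over $e_1$. In the universal cover of this circle,
$\wt V$ develops onto a proper subinterval on which a lift of $\gamma$ acts
freely. This interval is bounded by two consecutive fixed points. Hence
$D$ maps $\wt V$ homeomorphically onto the set of lines through $e_1$ which
meet $\sigma$, where $\sigma$ is an open segment of $\ell_{\gamma^-}$ with
endpoints $e_2$ and $e_3$.

Parameterize $\sigma$ by $s\in\R$ so that $\gamma$ acts by
$s\mapsto s-1$. Then $s\to+\infty$ corresponds to $e_3$. Use the affine
coordinates $q=(q_2,q_3)=(v_2/v_1,v_3/v_1)$ on $\RP^2-\ell_{\gamma^-}$, and
let $(q,s)$ denote the flag whose point is $q$ and whose line passes
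through $s$. The sets
\[
N_\varepsilon=\bigl\{(q,s):\
|\mu_2/\mu_1|^{2s}q_2^2+|\mu_3/\mu_1|^{2s}q_3^2<\varepsilon^2\bigr\}
\]
are $\gamma$-invariant neighborhoods of $D(\wt V)=\{q=0\}$. Since $V$ is
compact, the inverse of $D|_{\wt V}$ extends over $N_\varepsilon$ for small
$\varepsilon$. It identifies $N_\varepsilon/\langle\gamma\rangle$ with a
neighborhood of $V$ in $M$.

The leaf $V$ is disjoint from $F_\beta$. We choose $\varepsilon$ so small
that this neighborhood misses $F_\beta$, and that the neighborhoods of all
short $\alpha$-leaves and all short $\beta$-leaves are pairwise disjoint.
Then $N_\varepsilon-K_\alpha$ has two components, which we call
\emph{collars}. Each has the form
\[
\{(q,s):q\in R,\ s>s_0(q)\},
\]
where $R$ is a component of $\RP^2-(\ell_{\gamma^-}\cup L)$ and $s_0$ is
continuous. Letting $s\to+\infty$, we see that a collar is a one-sided
neighborhood in $\Omega$ of an entire $\alpha$-wall at $\gamma^-$.

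\begin{lemma}\label{ray}
Let $\rho:[0,\infty)\to\wt M$ be a half of an $\alpha$-leaf, parameterized
by arc length for a metric lifted from $M$. Suppose that $D(\rho(t))$
converges to a point of $\Omega$. Then $\rho$ eventually stays in a lift of
a collar of a short $\alpha$-leaf, with $s\to+\infty$.
\end{lemma}
\begin{proof}
Let $(p,\ell)\in\Omega$ be the limit. Suppose that $t_n\to\infty$ and
$g_n\rho(t_n)\to m$ with $g_n\in\pi_1(M)$, and put $\gamma_n=h(g_n)$.
For fixed $\tau>0$, the segments $g_n\rho([t_n-\tau,t_n+\tau])$ converge to
a segment of the leaf through $m$. Along this segment the line of the
developed flag is not constant. On the other hand, the arcs
$D(\rho([t_n-\tau,t_n+\tau]))$ shrink to $(p,\ell)$.

Hence $\gamma_n$ has no constant subsequence, and we may assume that it is
as in (A2). For the same reason we must have $p_x\in\ell$. As
$(p,\ell)\notin B_x$, this forces $p\notin\ell_x$. Therefore
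$\gamma_np\to p_y$, and $D(m)\in K_\alpha$. Moreover, the segments above
develop injectively for large $n$. So the leaf through $m$ does not cover
its $\alpha$-circle.

By Lemma \ref{closed}, the projection of $\rho$ to $M$ thus accumulates on
a short leaf $V$. It enters $N_\delta/\langle\gamma\rangle$ for every
$\delta\le\varepsilon$. A leaf followed in the direction of increasing $s$
never leaves $N_\delta$. If $\rho$ moved in the direction of decreasing $s$
at each of these visits, then $\rho(0)$ would project into every
$N_\delta/\langle\gamma\rangle$, and so into $V$. This is impossible since
$p\notin L$. Hence $s$ increases at some visit, and the lemma follows.
\end{proof}

\subsection{The covering theorem}
\begin{theorem}\label{cover}
Let $U$ be a component of $M-F$.
\begin{enumerate}
\item If $U$ contains the projection of no collar, then $U\to M_\Gamma$ is
a covering.
\item Otherwise $U$ has infinite cyclic holonomy, and every loop in $U$
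with trivial holonomy develops to a null-homotopic loop in $\Omega$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\wt U$ be the universal cover of $U$, and lift the developing map to
$\wt D:\wt U\to\wt\Omega$. The projections of the collars, for both types
of short leaves, lift to a disjoint family of open sets $C_j\subset\wt U$.
Each $C_j$ is mapped homeomorphically onto a one-sided neighborhood of a
lifted wall $\Phi_j$. Let $E_j\subset\wt\Omega$ be the closed side of
$\Phi_j$ which does not contain this neighborhood.

Form the disjoint union $U'=\wt U\sqcup\bigsqcup_jE_j$, and use the open
sets $\wt D(C_j)\cup E_j\subset\wt\Omega$ as charts on $C_j\cup E_j$.
Points of different $E_j$ have disjoint neighborhoods, since the $C_j$ are
disjoint. A sequence in $C_j$ tending to a point of $\Phi_j$ has bounded
$q$ and has $s\to+\infty$. In $M$ it approaches a short leaf, so it has no
limit in $\wt U$. Thus $U'$ is Hausdorff. It is a connected flag manifold,
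and $\wt D$ extends to a local isomorphism $U'\to\wt\Omega$.

We claim that $\alpha$-arcs in $\wt\Omega$ lift to $U'$. A lift starting in
$E_j$ can be continued until the arc leaves $E_j$, and at that moment it
enters $C_j\subset\wt U$. Suppose that a lift in $\wt U$ cannot be
continued in $\wt U$. It must have infinite length in $M$, since otherwise
it would converge to a point which develops into $\Omega$. By
Lemma \ref{ray}, it ends in some $C_i$ and reaches the $\alpha$-wall
$\Phi_i$. It continues into $E_i$ and stays there, because an
$\alpha$-leaf meets $\Phi_i$ only once. This proves the claim.

The same holds for $\beta$-arcs. By Lemma \ref{lift}, the map
$U'\to\wt\Omega$ is a covering, and hence a homeomorphism. This proves the
first assertion.

In the second case, we have identified $\wt U$ with the complement in
$\wt\Omega$ of a non-empty family of pairwise disjoint sets $E_j$. By
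Lemma \ref{wall}, each $E_j$ contains either $\zeta^nz_0$ for all large
$n$, or $\zeta^{-n}z_0$ for all large $n$. So there are at most two of
them. A subgroup of index at most two in $\pi_1(U)$ therefore preserves
some $C_j$. The stabilizer of $C_j$ has infinite cyclic holonomy, and hence
so does $U$. Finally, taking $z_0\in\wt U$ shows that $\wt U$ is not
invariant under any non-trivial power of $\zeta$. This is the last
assertion.
\end{proof}

\section{Decomposition}
In this section we assume that $F\ne\emptyset$ and that $h$ is non-trivial.
The set $\Lambda_M=F_\alpha\cap F_\beta$ is a finite union of closed
curves. We call the components of $F_\alpha-\Lambda_M$ and
$F_\beta-\Lambda_M$ \emph{strips}. A strip is either a closed surface or
the interior of a compact surface with a foliation transverse to the
boundary. In the second case it is an annulus or a M\"obius band.

A strip has at most two sides, and each side is adjacent to a single
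component of $M-F$. The curves of $\Lambda_M$ do not separate any ball.
Hence, for a component $U$ of $M-F$, every point of $\overline U\cap F$ is
a limit of points on strips adjacent to $U$. In particular $M-F$ has
finitely many components.

\subsection{The pull-back of the limit curve}
\begin{lemma}\label{curves}
Every component of $\Lambda_M$ has non-trivial holonomy.
\end{lemma}
\begin{proof}
Suppose that some component has trivial holonomy, and let $Z$ be the
component of $F$ containing it. Since $\Gamma$ is torsion-free, triviality
passes from a curve to the adjacent strips, and from these to their
boundary curves. So all strips in $Z$ have trivial holonomy.

Let $\wh M$ be the covering of $M$ corresponding to $\ker h$, with the
induced map $D:\wh M\to X$, and let $\wh F$ be the preimage of $F$. Each
strip in $Z$ lifts to a relatively compact strip in $\wh M$, which $D$ maps
as a finite covering onto $K_\alpha-\Lambda$ or $K_\beta-\Lambda$. We will
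show that $D$ is a covering of $X$.

Let $\wh U$ be a component of $\wh M-\wh F$ adjacent to such a lifted
strip, say one over $K_\alpha-\Lambda$, and let $U$ be its image in $M$.
A multiple of the loop $\eta_0$ lifts to a loop in the strip. By
Lemma \ref{loop}, the same multiple of $\eta_\tau$ lifts to a loop in
$\wh U$ for small $\tau$ of a suitable sign. This multiple is essential in
$\Omega$. By Theorem \ref{cover}, $\wh U\to\Omega$ is a covering, and it
has finite degree.

Suppose that $\delta\in h(\pi_1M)-\{1\}$ preserves $\wh U$. Choose the
loops $\eta_\tau$ with $x(0)=\delta^+$ and $y(0)=\delta^-$. The flags
$\eta_\tau(0)$, for $\tau$ of the above sign, form an arc in $\Omega$.
The element $\delta^2$ preserves this arc and moves its points towards
$\tau=0$. The arc has finitely many lifts to $\wh U$, and one of them
converges to a point of the strip as $\tau\to0$. A power of $\delta$
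preserves this lift, and so has a convergent orbit in $\wh M$. This
contradicts properness. Hence $U$ has trivial holonomy, and
$U\cong\wh U$ is an open solid torus.

As $U$ has one end, its frontier is connected and lies in $Z$. So the union
of $Z$ and the adjacent components of $M-F$ is open and closed, and equals
$M$. Since $\wh U$ has trivial stabilizer, each side of a strip has at most
one lift adjacent to $\wh U$. The frontier of $\wh U$ is therefore compact.
Every point of $\wh U$ is within distance $\mathrm{diam}(M)$ of this
frontier, so $\wh U$ is relatively compact.

Now let $z\in K-\Lambda$. Choose a ball around $z$ which $K$ cuts along a
flat disc into two half-balls. Each half-ball is evenly covered by $D$.
Each sheet over it is relatively compact, and so extends to a section over
the disc. These sections join in pairs, and thus the ball is evenly
covered. Hence $D$ is a covering over $X-\Lambda$.

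An $\alpha$-arc either avoids $\Lambda$ or lies in $K_\alpha$, and in the
latter case it lifts through the strips. So all $\alpha$-arcs lift, and
likewise all $\beta$-arcs. By Lemma \ref{lift}, $D:\wh M\to X$ is a
covering. Then $\wh M$ is compact and $h$ is trivial, a contradiction.
\end{proof}

\subsection{The decomposition theorem}
Call a component of $M-F$ \emph{large} if its holonomy is not cyclic, and
\emph{small} otherwise. Let $Y$ be the union of $F$ and the small
components. It is a compact set.

\begin{lemma}\label{nbhd}
The set $Y$ has an open neighborhood $O$ in which every component has
cyclic holonomy.
\end{lemma}
\begin{proof}
Every strip has non-trivial holonomy. For a strip with boundary, this is
Lemma \ref{curves}. A closed strip contains a closed leaf by
Lemma \ref{closed}, and this leaf is short because it avoids $\Lambda_M$.
The square of a loop in a strip can be pushed into any adjacent component
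of $M-F$. So the small components also have non-trivial holonomy.

Consider in $\wt M$ the components of the preimages of $F_\alpha$, of
$F_\beta$, and of the small components. To each of them attach the unique
maximal cyclic subgroup of $\Gamma$ which contains the holonomy of its
stabilizer. Two surfaces which meet receive the same subgroup, by
Lemma \ref{curves}. So do a small component and a surface containing a
strip adjacent to it. Thus the subgroup is constant on each component of
the preimage $\wt Y$ of $Y$. A maximal cyclic subgroup of $\Gamma$ is its
own normalizer, so the stabilizer of each component of $\wt Y$ has cyclic
holonomy.

A sufficiently small ball in $\wt M$ meets at most one component of the
preimage of $F$, and hence at most one component of $\wt Y$. By
compactness of $M$, the components of $\wt Y$ are uniformly separated.
A small metric neighborhood of $Y$ therefore has the required property.
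\end{proof}

\begin{theorem}\label{decomp}
If the holonomy group of $M$ is not cyclic, then finitely many disjoint
tori cut $M$ into standard pieces and pieces with infinite cyclic holonomy.
At least one piece is standard.
\end{theorem}
\begin{proof}
If $F=\emptyset$, then $M$ is a finite covering of $M_\Gamma$ and is itself
a standard piece. Otherwise Lemma \ref{nbhd} applies, and it shows that
there is a large component.

Let $U$ be any large component, with holonomy $\Delta$. By
Theorem \ref{cover} it is a covering of $M_\Gamma$. So it is a bundle over
$\mathbb H^2/\Delta$ whose fibre is a circle or a line. The set $U-O$ is
compact. Choose a compact connected submanifold of $U$ containing it. Its
complement in $U$ has finitely many components, each with cyclic holonomy.
Hence $\Delta$ is finitely generated.

If the fibre were a line, a section over the convex core of
$\mathbb H^2/\Delta$ could be pushed off $U-O$. Then a component of $O$
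would have non-cyclic holonomy. So the fibre is a circle, and the part of
$U$ over the convex core is a standard piece.

Enlarge this piece by collars of its boundary tori until it contains
$U-O$, and do the same for every large $U$. The complement of the enlarged
pieces lies in $O$, so its components have cyclic holonomy. Adding the
collars back does not change their holonomy. It is non-trivial because the
boundary tori have non-trivial holonomy.
\end{proof}

\section{Applications}
We now complete the proofs of Theorems \ref{B} and \ref{C}.

\subsection{Structures on circle bundles}
We use two standard facts from \cite{Ja}. A compressible torus in an
orientable irreducible $3$-manifold bounds a solid torus or lies in a ball.
Disjoint incompressible tori in an orientable circle bundle over $S$ can be
isotoped to be unions of fibres. Note that flag manifolds are orientable.

\begin{theorem}\label{bundle}
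Suppose that $M$ is a circle bundle over $S$ and that $h$ is induced by the
projection. Then there is a multicurve $\nu$, possibly empty, with the
following property. The standard pieces in Theorem \ref{decomp} are finite
fibrewise coverings of the parts of $M_\Gamma$ over the components of
$S-\nu$. The other pieces are copies of $T^2\times[0,1]$, one along each
curve of $\nu$.
\end{theorem}
\begin{proof}
Suppose that a boundary torus of a standard piece $Q$ is compressible in
$M$. It has non-trivial holonomy, so it does not lie in a ball. Hence it
bounds a solid torus, which cannot contain $Q$. The meridian has trivial
holonomy, and so is the fibre of $Q$. The fibre of $Q$ is then
null-homotopic in $M$, and the same argument applies to every boundary
torus of $Q$. Thus $M$ is obtained from $Q$ by Dehn fillings along the
fibre, and $\pi_1(M)$ is free. This is absurd.

So all the tori are incompressible, and we may take them to be unions of
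fibres. Each piece then lies over an essential subsurface of $S$, and its
holonomy is the fundamental group of that subsurface. The pieces with
cyclic holonomy lie over annuli, and we let $\nu$ consist of their cores.
A standard piece over a subsurface $S'$ has holonomy $\pi_1(S')$. By
definition it is a fibrewise covering of the part of $M_\Gamma$ over the
geodesic representative of $S'$.
\end{proof}

\subsection{Structures which avoid the limit curve}
\begin{theorem}\label{avoid}
Suppose that the holonomy group of $M$ is not cyclic. Then $M$ is a finite
covering of $M_\Gamma$ if and only if $\Lambda_M=\emptyset$.
\end{theorem}
\begin{proof}
A covering of $M_\Gamma$ develops into $\Omega$, so the condition is
necessary. Conversely, suppose that $\Lambda_M=\emptyset$ and
$F\ne\emptyset$. Every component of $F$ is a closed strip, and therefore
contains a short leaf. The collars of this leaf meet every side of the
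strip. So every component of $M-F$ contains the projection of a collar,
and is small by Theorem \ref{cover}. Then $Y=M$, and Lemma \ref{nbhd} shows
that $M$ has cyclic holonomy, a contradiction.

Hence $F=\emptyset$. The developing map induces a local isomorphism
$M\to M_\Gamma$ of closed manifolds, which is a finite covering.
\end{proof}

\end{document}
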